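\documentclass[oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The Reduction Number under Flat Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

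\begin{abstract}
We show that the reduction number of the maximal ideal can drop by an arbitrary amount along a flat homomorphism of local rings with infinite residue fields. This answers a question of Hanes and Vasconcelos, for which the one counterexample known to us depends on a finite residue field. We determine all pairs of reduction numbers which occur for flat homomorphisms of Cohen--Macaulay local rings. The drop is already unbounded for double covers of factorial complete intersections and for double covers of standard graded algebras. Using the deformation to the normal cone, we also construct factorial complete intersections whose reduction number grows exponentially under localization.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring of dimension $d$ with infinite residue field. By a theorem of Northcott and Rees \cite{NR}, there are elements $x_1,\ldots,x_d\in\m$ and an integer $n\geq 0$ such that
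\[
\m^{n+1}=(x_1,\ldots,x_d)\,\m^{n}.
\]
The least possible $n$ is the \emph{reduction number} $r(R)$. It is an invariant of the tangent cone which measures how singular the ring is. For instance, it vanishes exactly for regular rings, and it equals $e-1$ for a hypersurface of multiplicity $e$.

One expects the target of a flat local homomorphism $R\to S$ to be at least as singular as its source. For the multiplicity, this is Lech's conjecture \cite{Lech}. The corresponding question for reduction numbers, namely whether
\begin{equation}\label{eq:flat}
r(R)\leq r(S),
\end{equation}
appears in the book of Vasconcelos \cite[1.193]{Vas}, where it is attributed to Hanes \cite{Han}. The inequality holds for Artinian rings, and for degree-preserving flat maps between standard graded Cohen--Macaulay algebras of the same dimension \cite{Asg}, \cite{KP}.

In this paper we show that \eqref{eq:flat} fails over every infinite field, and we determine what remains of it for Cohen--Macaulay rings.

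\begin{Theorem}[\ref{thm:pairs}]\label{thm:intro-pairs}
Let $a,b\geq 0$ be integers. There is a flat local homomorphism $R\to S$ of Cohen--Macaulay local rings with infinite residue fields such that $r(R)=a$ and $r(S)=b$ if and only if
\[
a\leq b\qquad\text{or}\qquad b\geq 2.
\]
Over any infinite field, every such pair is realized by a finite free extension of one-dimensional complete local domains.
\end{Theorem}

In particular, $r(R)$ is not bounded by any function of $r(S)$. A small instance is
\[
R=k[[\tau^4,\tau^5,\tau^{11}]],\qquad S=R[u]/(u^2-\tau^4),
\]
for which $r(R)=3$ and $r(S)=2$, see Example~\ref{ex:double}.

Since singular curves are never normal, one might hope to recover \eqref{eq:flat} for better behaved rings. One might hope the same for a second question of Vasconcelos \cite[p.~83]{Vas}, which asks whether
\begin{equation}\label{eq:loc}
r(D_\p)\leq r(D)
\end{equation}
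for every prime $\p$ of a local ring $D$, and which has non-reduced counterexamples \cite{Asg}. Our next result shows that both inequalities fail by an exponential amount for factorial complete intersections.

\begin{Theorem}[\ref{thm:factorial}]\label{thm:intro-factorial}
Let $k$ be an infinite field and let $c\geq 2$. There are factorial complete intersection local domains $R$, $S$ and $D$, essentially of finite type over $k$, such that
\begin{enumerate}
\item $S$ is a free $R$-algebra of rank two, $r(R)=3\cdot 2^{c-1}-1$ and $r(S)=c+1$;
\item $r(D)=c+1$, while $r(D_\p)=3\cdot 2^{c-1}-1$ for some prime $\p$ of $D$.
\end{enumerate}
\end{Theorem}

The Cohen--Macaulay hypothesis in the known graded case cannot be removed either.

\begin{Theorem}[\ref{thm:graded}]\label{thm:intro-graded}
Let $k$ be a field of characteristic zero and let $m\geq 1$. There are a one-dimensional standard graded $k$-algebra $R$ and a quadric $f\in R_2$ such that the standard graded algebra $S=R[u]/(u^2-f)$ satisfies
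\[
r(S)\leq 2m<3m=r(R).
\]
\end{Theorem}

The examples in the first two theorems come from one observation. The reduction number is unchanged by smooth morphisms, and it is determined by the dimension together with a finite-order neighbourhood of the closed point. Let $Z\subseteq\Spec(R)$ be cut out by a system of parameters of a Cohen--Macaulay ring. The normal cone of $Z$ is an affine space over $Z$, so it has the same reduction number as $Z$, and this can be far smaller than $r(R)$. Although the normal cone is usually not flat over $R$, it agrees to any prescribed order with a scheme which is flat over $R$.

Theorem~\ref{thm:intro-graded} has a different cause. In a graded algebra of finite length, multiplication by a quadric can be surjective in degrees where multiplication by every linear form fails to be.

The Cohen--Macaulay hypothesis is used in the ``only if'' part of Theorem~\ref{thm:intro-pairs}. For arbitrary local rings, the only pairs which our results leave undecided are $(a,1)$ with $a\geq 2$.

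\subsection{Notation and conventions}

All rings are commutative and Noetherian, and \emph{all local rings have infinite residue fields}. The letter $k$ denotes an infinite field. We write $\gr A$ for the associated graded ring of a local ring $A$ with respect to its maximal ideal. The reduction number of a standard graded algebra is that of its localization at the irrelevant ideal. An interval such as $[0,n]$ or $[n,\infty)$ is understood to consist of integers.

\subsection{Relation to other works}

The closest earlier work is that of Asgharzadeh \cite{Asg}, from which we take the formulation and attribution of both questions. Besides the positive results mentioned above, he gives a counterexample to \eqref{eq:flat} in which a non-Cohen--Macaulay ring over $\mathbb{F}_2$ is extended to $\mathbb{F}_4$ and the reduction number drops from $3$ to $2$. That drop is caused by the shortage of linear forms over $\mathbb{F}_2$. By Lemma~\ref{lem:smooth}, extending an infinite residue field never changes the reduction number. The relation between reduction numbers and Loewy lengths is studied by KC and Pollitz \cite{KP}.

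Adjoining a root of a parameter is a known way of improving the tangent cone of a monomial curve, see the work of \c{S}ahin \cite{Sah}. The rings $k[[\tau^4,\tau^5,\tau^{11}]]$ and $k[[\tau^6,\tau^7,\tau^{15}]]$, which belong to our two families of curves, are classical examples with non-Cohen--Macaulay tangent cones. In the graded case we use two standard devices from the study of Lefschetz properties: trivial extensions, as in Stanley \cite{Sta}, and the Clebsch--Gordan formula, as in Watanabe \cite{Wat}.

\section{Preliminaries}

In this section we collect the properties of the reduction number which are used later. They are standard, but we include the short proofs.

\subsection{Invariance properties}

\begin{Definition}\label{def:r}
Let $(A,\m)$ be a local ring of dimension $d$. Its \emph{reduction number} $r(A)$ is the least $n\geq0$ such that $\m^{n+1}=(x_1,\ldots,x_d)\m^n$ for some $x_1,\ldots,x_d\in\m$.
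\end{Definition}

As the residue field is infinite, the minimal reductions of $\m$ are exactly the reductions generated by $d$ elements \cite[Section 8.3]{HS}. This definition therefore agrees with the one by minimal reductions used in \cite{Asg}.

Put $G=\gr A$. By Nakayama's lemma, $r(A)\leq n$ if and only if
\begin{equation}\label{eq:criterion}
G_{n+1}=\xi_1G_n+\cdots+\xi_dG_n\qquad\text{for some }\xi_1,\ldots,\xi_d\in G_1.
\end{equation}
In particular, $A$ and its completion have the same reduction number. If $A$ is Artinian, then $r(A)$ is the largest $n$ with $\m^n\neq0$.

\begin{Lemma}[Finite determinacy]\label{lem:determinacy}
Let $(A,\m)$ and $(A',\m')$ be local rings of the same dimension. If $A/\m^N\simeq A'/\m'^N$ for some $N\geq r(A)+2$, then $r(A')=r(A)$.
\end{Lemma}

\begin{proof}
For $n\leq N-2$, condition \eqref{eq:criterion} depends only on $d$ and on the ring $A/\m^N$.
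\end{proof}

\begin{Lemma}[Smooth invariance]\label{lem:smooth}
Let $(A,\m,k)\to(A',\m',K)$ be a flat local homomorphism whose closed fibre is regular. Then $r(A')=r(A)$.
\end{Lemma}

\begin{proof}
Let $z_1,\ldots,z_s\in A'$ lift a regular system of parameters of $A'/\m A'$, and put $I=(z_1,\ldots,z_s)$ and $G=\gr A$. We have $\dim A'=d+s$, where $d=\dim A$. We first check that the surjection
\[
(G\otimes_kK)[T_1,\ldots,T_s]\longrightarrow\gr A',\qquad T_j\mapsto z_j,
\]
is an isomorphism.

By \cite[Corollary to Theorem 22.5]{Mat}, the $z_j$ form a regular sequence and $A'/I$ is flat over $A$. Thus $I^j/I^{j+1}$ is free over $A'/I$ and $A'/I^j$ is flat over $A$, which gives $\m^iA'\cap I^j=\m^iI^j$. For $0\leq j\leq n$ we have
\[
\m'^n\subseteq\m^{n-j+1}A'+\m^{n-j}I^j+I^{j+1},
\]
so the image of $\m'^n\cap I^j$ in $I^j/I^{j+1}$ is $\m^{n-j}(I^j/I^{j+1})$. Since $\m$ generates the maximal ideal of the flat $A$-algebra $A'/I$, we obtain
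\[
\len(A'/\m'^n)=\sum_{j<n}\rank(I^j/I^{j+1})\cdot\len(A/\m^{n-j}).
\]
The source and target of the surjection therefore have the same Hilbert function, as needed.

For fixed $n$, the tuples satisfying \eqref{eq:criterion} are the rational points of an open subscheme of an affine space, whose formation commutes with field extension. As $k$ is infinite, this subscheme has a $k$-point if and only if it has a $K$-point. We may thus replace $G$ by $G\otimes_kK$.

If $\xi_1,\ldots,\xi_d$ satisfy \eqref{eq:criterion} for $G$, then $\xi_1,\ldots,\xi_d,T_1,\ldots,T_s$ satisfy it for $G[T]$. Conversely, suppose that some $(d+s)$-tuple satisfies it for $G[T]$. Then so does a general tuple, and a general tuple spans the same subspace as
\[
\xi_1,\ldots,\xi_d,\ T_1-\lambda_1,\ldots,T_s-\lambda_s
\]
for some $\xi_i,\lambda_j\in G_1$. The quotient of $G[T]$ by these forms is $G/(\xi_1,\ldots,\xi_d)$, which therefore vanishes in degree $n+1$.
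\end{proof}

\subsection{Two computations}

\begin{Lemma}\label{lem:strict}
Let $A=P/(g_1,\ldots,g_c)$, where $P$ is a regular local ring. If the initial forms of the $g_i$ are a regular sequence in $\gr P$, of degrees $\delta_1,\ldots,\delta_c$, then $r(A)=\sum_i(\delta_i-1)$.
\end{Lemma}

\begin{proof}
Under this hypothesis, $\gr A$ is the quotient of $\gr P$ by the initial forms \cite{VV}. Every linear system of parameters of $\gr A$ is then a regular sequence, and the quotient by it has Hilbert series $\prod_i(1+z+\cdots+z^{\delta_i-1})$. The claim follows from \eqref{eq:criterion}.
\end{proof}

For a numerical semigroup $H\subseteq\N$, let $k[[H]]\subseteq k[[\tau]]$ be the ring of power series with exponents in $H$. For $E\subseteq\N$ and $n\geq1$, let $nE$ be the set of sums of $n$ elements of $E$.

\begin{Lemma}\label{lem:semigroup}
Let $H\neq\N$ be a numerical semigroup with least positive element $e$, and put
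\[
E=\{h-e\mid h\in H,\ h>0\}.
\]
Then $r(k[[H]])$ is the least $n\geq1$ such that $(n+1)E=nE$.
\end{Lemma}

\begin{proof}
Put $A=k[[H]]$ and $t=\tau^e$. Since $A$ is not regular, $r(A)\geq1$. The ideal $\m^n$ consists of the series with exponents in $ne+nE$, so $\m^{n+1}=t\m^n$ if and only if $(n+1)E=nE$. This holds for large $n$, because the sets $nE$ increase and have finite complement in $\N$. Hence $(t)$ is a reduction of $\m$.

For any principal reduction $(x)$, the length of $\m^n/x\m^n$ equals the multiplicity of $A$, as $\m^n$ is a maximal Cohen--Macaulay module of rank one. Thus $\m^{n+1}=x\m^n$ if and only if $\m^n/\m^{n+1}$ has this length. That condition does not involve $x$, so $r(A)$ can be computed using $t$.
\end{proof}

\section{Approximations of the normal cone}

In this section we construct algebras over a local ring $R$ whose reduction number equals that of a given quotient of $R$ by a system of parameters.

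\begin{Proposition}\label{prop:approx}
Let $x_1,\ldots,x_d$ be a system of parameters of a local ring $(R,\m)$, and put $b=r(R/(x_1,\ldots,x_d))$. Let $h_1,\ldots,h_d\in R[T_1,\ldots,T_s]$ lie in the ideal $(T_1,\ldots,T_s)^{b+2}$. Then the local ring
\[
A=R[T_1,\ldots,T_s]_{(\m,T)}/(x_1-h_1,\ldots,x_d-h_d)
\]
has dimension $s$ and reduction number $b$.
\end{Proposition}

\begin{proof}
Write $\overline R=R/(x_1,\ldots,x_d)$. We have $\dim A\geq s$ by Krull's principal ideal theorem, and $\dim A\leq s$ because $A/(T)=\overline R$ is Artinian.

The ring $A_0=\overline R[T_1,\ldots,T_s]_{(\m,T)}$ also has dimension $s$, and $r(A_0)=b$ by Lemma~\ref{lem:smooth}. By the assumption on the $h_i$, the rings $A$ and $A_0$ agree modulo the $(b+2)$-nd powers of their maximal ideals. We conclude by Lemma~\ref{lem:determinacy}.
\end{proof}

\begin{Corollary}\label{cor:roots}
With $R$, $x_i$ and $b$ as above, let $q\geq b+2$. Then
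\[
S=R[u_1,\ldots,u_d]/(u_1^q-x_1,\ldots,u_d^q-x_d)
\]
is a local ring, free of finite rank over $R$, and $r(S)=b$.
\end{Corollary}

\begin{proof}
The ring $S$ is free of rank $q^d$ over $R$ and $S/\m S$ is local, so $S$ is local. Now apply Proposition~\ref{prop:approx} with $h_i=u_i^q$.
\end{proof}

\begin{Remark}\label{rem:deformation}
Suppose that $R$ is Cohen--Macaulay, and let $Z=\Spec(\overline R)$. The normal cone of $Z$ in $\Spec(R)$ is $Z\times\mathbb{A}^d$, and $\Spec(S)$ agrees with it to order $q-1$ at the closed point. The deformation to the normal cone \cite[Chapter 5]{Ful} is the spectrum of
\[
R[u,v_1,\ldots,v_d]/(x_1-uv_1,\ldots,x_d-uv_d).
\]
After the base change $u\mapsto u^{b+1}$ it is another instance of Proposition~\ref{prop:approx}. Away from $u=0$ it is isomorphic to $\Spec(R)\times\mathbb{G}_m$, so its reduction number at the generic point of the $u$-axis is $r(R)$. For this reason, the same examples will violate both \eqref{eq:flat} and \eqref{eq:loc}.
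\end{Remark}

\section{The possible pairs of reduction numbers}

In this section we prove our classification. We first establish the restriction on the pair of reduction numbers and then construct the examples.

\begin{Theorem}\label{thm:pairs}
Let $a,b\geq0$ be integers.
\begin{enumerate}
\item Suppose that $R\to S$ is a flat local homomorphism with $S$ Cohen--Macaulay, $r(R)=a$ and $r(S)=b$. Then $a\leq b$ or $b\geq2$.
\item Suppose that $a\leq b$ or $b\geq2$. Then there is a finite free extension $R\subseteq S$ of one-dimensional complete local domains with coefficient field $k$ such that $r(R)=a$ and $r(S)=b$.
\end{enumerate}
\end{Theorem}

We will use the following three published results, in which $(A,\m)$ is a local ring.

\begin{enumerate}
\item[(LV)] If $M$ is a finitely generated $A$-module such that $\m M$ is nonzero and has finite projective dimension, then $A$ is regular \cite[Theorem 1.1]{LV}.
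\item[(N)] If $x\in\m\setminus\m^2$ is a nonzerodivisor, then a finitely generated $A/(x)$-module of finite projective dimension over $A$ has finite projective dimension over $A/(x)$. This is due to Nagata, see \cite[Proposition 3.3.5]{Avr}.
\item[(AFH)] A local homomorphism $A\to B$ with $B$ complete factors as $A\to A'\to B$, where $A\to A'$ is flat and local with regular closed fibre and $A'\to B$ is surjective. If $B$ has finite flat dimension over $A$, then it has finite projective dimension over $A'$ \cite[(1.1), (3.2)]{AFH}.
\end{enumerate}

\begin{Lemma}\label{lem:short}
Let $(A,\m)$ be a Cohen--Macaulay local ring, and let $J$ be an ideal with $\m^2\subseteq J\subseteq\m$. If $A/J$ has finite projective dimension, then $r(A)\leq1$.
\end{Lemma}

\begin{proof}
We use induction on $d=\dim A$. If $d=0$, then $A/J$ is free by the Auslander--Buchsbaum formula. Hence $J=0$ and $\m^2=0$.

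Let $d>0$. If $J=\m^2$, then $A$ is regular by (LV). Otherwise $J$ is contained neither in $\m^2$ nor in an associated prime of $A$, so prime avoidance gives a nonzerodivisor $x_1\in J\setminus\m^2$. By (N) and the inductive hypothesis, $r(A/(x_1))\leq1$. Thus there are $x_2,\ldots,x_d\in\m$ with
\[
\m^2\subseteq(x_1)+(x_2,\ldots,x_d)\m.
\]
Since $x_1\notin\m^2$, we have $(x_1)\cap\m^2=x_1\m$. It follows that $\m^2=(x_1,\ldots,x_d)\m$.
\end{proof}

\begin{Construction}\label{con:curve}
For integers $a\geq2$ and $e\geq a+1$, let
\[
H_{a,e}=\{0,e,e+1\}\cup[e+a+1,\infty).
\]
This set contains every integer which is at least $2e$, so it is a numerical semigroup. We put $R_{a,e}=k[[H_{a,e}]]$ and $t=\tau^e$.
\end{Construction}

\begin{Lemma}\label{lem:curve}
We have $r(R_{a,e})=a$, and $r(R_{a,e}/(t^s))=s+1$ for every $s\geq1$.
\end{Lemma}

\begin{proof}
In the notation of Lemma~\ref{lem:semigroup}, $E=\{0,1\}\cup[a+1,\infty)$. Hence $nE=[0,n]\cup[a+1,\infty)$ for $n\geq1$, and $(n+1)E=nE$ first holds for $n=a$.

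For the second claim, we have $\tau^{2e}k[[\tau]]\subseteq R_{a,e}$, and so
\[
\m^{s+2}\subseteq\tau^{(s+2)e}k[[\tau]]\subseteq(t^s).
\]
On the other hand, the element $t^{s-1}(\tau^{e+1})^2=t^s\tau^{e+2}$ of $\m^{s+1}$ does not lie in $(t^s)$, because $e+2\notin H_{a,e}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
For (1), we must show that $b\leq1$ implies $a\leq b$. If $b=0$, then $S$ is regular, hence so is $R$ \cite[Theorem 23.7]{Mat}.

Suppose that $b=1$, and let $\n$ be the maximal ideal of $S$. There is a system of parameters of $S$ generating an ideal $Q$ which contains $\n^2$. As $S$ is Cohen--Macaulay, the Koszul complex on these parameters is a finite resolution of $B=S/Q$ by flat $R$-modules. The ring $B$ is Artinian, so (AFH) gives a factorization $R\to R'\to B$ in which $B$ has finite projective dimension over $R'$.

The ring $R$ is Cohen--Macaulay by flat descent, and hence so is $R'$ \cite[Corollary to Theorem 23.3]{Mat}. The kernel of $R'\to B$ contains the square of the maximal ideal. Lemma~\ref{lem:smooth} and Lemma~\ref{lem:short} now give $r(R)=r(R')\leq1$.

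For (2), we choose a ring $R$ and a parameter $x=\tau^v$ with $r(R)=a$ and $r(R/(x))=b$, as follows.
\begin{itemize}
\item If $a=0$, take $R=k[[\tau]]$ and $x=\tau^{b+1}$.
\item If $a=1$, then $b\geq1$. Take $R=k[[\tau^2,\tau^3]]$ and $x=\tau^{2b}$. Here $\m^n=\tau^{2n}k[[\tau]]$ for $n\geq1$, and this is contained in $(x)$ exactly when $n\geq b+1$.
\item If $a\geq2$, then $b\geq2$. Take $R=R_{a,a+1}$ and $x=t^{b-1}$, and use Lemma~\ref{lem:curve}.
\end{itemize}
Let $q\geq b+2$ be a prime not dividing $v$, and put $S=R[u]/(u^q-x)$. By Corollary~\ref{cor:roots}, the ring $S$ is local, finite free over $R$, and $r(S)=b$. Since $\tau^v$ is not a $q$-th power in $k((\tau))$, the polynomial $u^q-\tau^v$ is irreducible over this field. The free $R$-module $S$ thus embeds into a field, so $S$ is a domain.
\end{proof}

\begin{Example}\label{ex:double}
For $b=2$ a square root suffices. Let $R=R_{a,e}$ and $S=R[u]/(u^2-t)$, with maximal ideal $\n=(u)+\m S$. We have $\m^3\subseteq\tau^{3e}k[[\tau]]\subseteq t\m$, and therefore
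\[
\n^3=u\n^2+\m^3S\subseteq u\n^2+u^2\m S\subseteq u\n^2.
\]
Hence $r(S)\leq2$, and equality holds by Theorem~\ref{thm:pairs}(1). The ring $S$ is a domain when $e$ is odd. The case $(a,e)=(3,4)$ is the example from the introduction.
\end{Example}

\begin{Remark}
Among Gorenstein rings, too, $r(R)$ is not bounded in terms of $r(S)$. Let $\omega$ be the canonical module of $R_{a,e}$, and consider the Gorenstein ring $R=R_{a,e}\ltimes\omega$. It surjects onto $R_{a,e}$ and has the same dimension, so $r(R)\geq a$. The fourth power of its maximal ideal is $\m^4\oplus\m^3\omega$, which lies in $tR$. By Corollary~\ref{cor:roots}, the Gorenstein ring $S=R[u]/(u^5-t)$ has $r(S)\leq3$.
\end{Remark}

\section{The factorial examples}

In this section we disprove \eqref{eq:flat} and \eqref{eq:loc} for factorial complete intersections. We first find complete intersection curves with the required behaviour, and then make them factorial without changing their reduction numbers.

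\begin{Theorem}\label{thm:factorial}
Let $c\geq2$ and put $e=3\cdot2^{c-1}$. There are a local ring $(R,\m)$, essentially of finite type over $k$ with residue field $k$, and an element $t\in\m$, for which the rings
\[
R,\qquad S=R[u]/(u^2-t),\qquad D=R[u,v]_{(\m,u,v)}/(uv-t)
\]
have the following properties:
\begin{enumerate}
\item all three are factorial complete intersection local domains;
\item $r(R)=e-1$ and $r(S)=r(D)=c+1$;
\item the ideal $\p=(\m,v)D$ is prime, and $r(D_\p)=e-1$.
\end{enumerate}
\end{Theorem}

As in Remark~\ref{rem:deformation}, $D$ is a local ring of the deformation to the normal cone of the divisor $t=0$. The double cover $S$ is its hyperplane section $u=v$.

\begin{Construction}\label{con:ci}
In $k[t,y_1,\ldots,y_c]$, consider the polynomials
\[
g_1=y_1^3-ty_2,\qquad g_i=y_i^2-ty_{i+1}\quad(2\leq i\leq c-1),\qquad g_c=y_c^2-t^{2^{c-1}+3}.
\]
We define
\begin{align*}
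R_0&=k[t,y]_{(t,y)}/(g_1(t,y),\ldots,g_c(t,y)),\\
S_0&=k[u,y]_{(u,y)}/(g_1(u^2,y),\ldots,g_c(u^2,y)),\\
D_0&=k[u,v,y]_{(u,v,y)}/(g_1(uv,y),\ldots,g_c(uv,y)).
\end{align*}
Each of $R_0/(t)$, $S_0/(u)$ and $D_0/(u,v)$ is the ring $k[y]/(y_1^3,y_2^2,\ldots,y_c^2)$, which has length $e$. In all three cases the defining equations therefore form a regular sequence.
\end{Construction}

\begin{Lemma}\label{lem:ci}
We have $r(R_0)=e-1$ and $r(S_0)=r(D_0)=c+1$.
\end{Lemma}

\begin{proof}
The initial forms of the equations of $D_0$ are
\[
y_1^3-uvy_2,\ y_2^2,\ \ldots,\ y_c^2.
\]
Together with $u$ and $v$ they form a system of parameters of the polynomial ring, so they are a regular sequence. Lemma~\ref{lem:strict} gives $r(D_0)=2+(c-1)=c+1$. The same argument applies to $S_0$.

We next identify the completion $\widehat R_0$, which is free of rank $e$ over $k[[t]]$. Put
\[
n_1=e+1,\qquad n_i=(2^{i-2}+1)e+3\cdot2^{i-2}\quad(2\leq i\leq c).
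\]
These integers satisfy
\[
3n_1=e+n_2,\qquad 2n_i=e+n_{i+1}\quad(2\leq i\leq c-1),\qquad 2n_c=(2^{c-1}+3)e.
\]
Hence $t\mapsto\tau^e$, $y_i\mapsto\tau^{n_i}$ defines a surjection $\widehat R_0\to k[[H]]$, where $H$ is generated by $e,n_1,\ldots,n_c$. Since $H$ contains $e$ and $e+1$, it is a numerical semigroup, and $k[[H]]$ is also free of rank $e$ over $k[[t]]$. The surjection is therefore an isomorphism.

For $i\geq2$ we have $n_i>2e$, so the only positive elements of $H$ below $2e$ are $e$ and $e+1$. In the notation of Lemma~\ref{lem:semigroup}, this says that $E\cap[0,e-1]=\{0,1\}$. It follows that
\[
nE\cap[0,e-1]=[0,n]\qquad\text{for }1\leq n\leq e-1.
\]
Thus $(n+1)E\neq nE$ for $n\leq e-2$. The set $(e-1)E$ contains $[0,e-1]$ and is stable under adding $e$, so it is all of $\N$. We conclude that $r(R_0)=e-1$.
\end{proof}

\begin{Lemma}\label{lem:fermat}
Let $A=k[z]_{(z)}/(f_1,\ldots,f_c)$, where $z=(z_1,\ldots,z_n)$ and the polynomials $f_i$ form a regular sequence in the maximal ideal of $k[z]_{(z)}$. Let $N\geq r(A)+2$ be an integer invertible in $k$. Introduce variables $w_{ij}$ for $1\leq i\leq c$ and $1\leq j\leq4$, and put
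\[
A^\sharp=k[z,w]_{(z,w)}\big/\big(f_i-w_{i1}^N-w_{i2}^N-w_{i3}^N-w_{i4}^N\ :\ 1\leq i\leq c\big).
\]
Then $A^\sharp$ is a factorial complete intersection domain and $r(A^\sharp)=r(A)$.
\end{Lemma}

\begin{proof}
Since $A^\sharp/(w)=A$, we have $\dim A^\sharp\leq(n-c)+4c$. It follows that $A^\sharp$ is a complete intersection of exactly this dimension, and that the $w_{ij}$ are part of a system of parameters.

Let $A'$ be the localization of $A[w]$ at $(z,w)$. It has the same dimension as $A^\sharp$, and the two rings agree modulo the $N$-th powers of their maximal ideals. Hence $r(A^\sharp)=r(A')=r(A)$ by Lemma~\ref{lem:determinacy} and Lemma~\ref{lem:smooth}.

Let $\mathfrak q$ be a prime of $A^\sharp$ of height at most three. For each $i$ the ideal $(w_{i1},\ldots,w_{i4})$ has height four, so there is an index $j(i)$ with $w_{i,j(i)}\notin\mathfrak q$. The Jacobian matrix of the defining equations with respect to the variables $w_{i,j(i)}$ is diagonal, and its diagonal entries $-Nw_{i,j(i)}^{N-1}$ are invertible at $\mathfrak q$. Hence $A^\sharp_{\mathfrak q}$ is regular.

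By Serre's criterion, $A^\sharp$ is a normal domain. It is factorial by Grothendieck's theorem that a complete intersection local ring which is factorial in codimension at most three is factorial \cite[Expos\'e XI, Corollaire 3.14]{SGA2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factorial}]
Choose $N\geq e+1$ invertible in $k$. As $e-1\geq c+1$, Lemma~\ref{lem:fermat} applies with this $N$ to each of the three presentations in Construction~\ref{con:ci}. Let $R=R_0^\sharp$, with $t$ the image of the variable of the same name. Eliminating $t$ identifies $S$ with $S_0^\sharp$ and $D$ with $D_0^\sharp$. Properties (1) and (2) now follow from Lemma~\ref{lem:ci} and Lemma~\ref{lem:fermat}.

For (3), we have $D/\p=k[u]_{(u)}$, so $\p$ is a prime which does not contain $u$. After inverting $u$ we can eliminate $v=t/u$, and this gives
\[
D_\p\simeq R[u]_{\m R[u]}.
\]
By Lemma~\ref{lem:smooth}, $r(D_\p)=r(R)=e-1$.
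\end{proof}

\section{The graded case}

In this section $k$ has characteristic zero. The previous constructions identify a generator of the maximal ideal with an element of higher order, which a degree-preserving map cannot do. Instead, we compare multiplication by linear forms with multiplication by a quadric.

\begin{Theorem}\label{thm:graded}
For every $m\geq1$ there are a one-dimensional standard graded $k$-algebra $R$ and an element $f\in R_2$ such that $r(R)=3m$ and $r(R[u]/(u^2-f))\leq2m$.
\end{Theorem}

\begin{Construction}\label{con:module}
Let $T=k[x_1,x_2,x_3]/(x_1,x_2,x_3)^3$ and $q=x_1^2+x_2^2+x_3^2$. We identify $T_1$ with the space $k^3$ of column vectors. For $\ell\in T_1$, let $[\ell]$ be the skew-symmetric matrix of the cross product with $\ell$, so that $[\ell]\ell=0$.

Let $M_0$ and $M_2$ be two copies of the space of symmetric $3\times3$ matrices. Let $M_1$ be the span of the matrices $[\ell]X$ with $\ell\in T_1$ and $X\in M_0$. We let $\ell$ act on $M=M_0\oplus M_1\oplus M_2$ as the operator of degree one given by
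\[
\ell\cdot X=[\ell]X\quad(X\in M_0),\qquad
\ell\cdot Y=Y[\ell]+(Y[\ell])^{\top}\quad(Y\in M_1),\qquad
\ell\cdot M_2=0.
\]
For $X\in M_0$, the matrix $\ell'\cdot(\ell\cdot X)=[\ell]X[\ell']+[\ell']X[\ell]$ is unchanged when $\ell$ and $\ell'$ are swapped. These operators therefore commute and make $M$ a graded $T$-module.

Finally, let $B=T\ltimes M^{\oplus7}(-1)$ be the trivial extension. Its graded pieces are
\[
B_0=k,\qquad B_1=T_1\oplus M_0^{\oplus7},\qquad B_2=T_2\oplus M_1^{\oplus7},\qquad B_3=M_2^{\oplus7}.
\]
\end{Construction}

\begin{Lemma}\label{lem:B}
The algebra $B$ is standard graded and $qB_1=B_3$, but $LB_2\neq B_3$ for every $L\in B_1$.
\end{Lemma}

\begin{proof}
Evaluating on the standard basis of the symmetric matrices shows that
\[
q\cdot X=2\sum_{i=1}^3[x_i]X[x_i]=2\big(X-\tr(X)\,\mathrm{Id}\big).
\]
This operator is multiplication by $2$ on traceless matrices and by $-4$ on scalar ones, so $qM_0=M_2$. Hence $qB_1=B_3$. It also follows that $M$ is generated in degree zero, so $B$ is standard graded.

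Write $L=\ell+\nu$ with $\ell\in T_1$ and $\nu\in M_0^{\oplus7}$. Every matrix $Z\in\ell\cdot M_1$ satisfies $\ell^\top Z\ell=0$, because $[\ell]\ell=0$. If $\ell\neq0$ this is a nontrivial linear condition on the six-dimensional space $M_2$, and if $\ell=0$ then $\ell\cdot M_1=0$. In both cases $\dim(\ell\cdot M_1)\leq5$. Since $LB_2=(\ell\cdot M_1)^{\oplus7}+T_2\nu$, we obtain
\[
\dim LB_2\leq7\cdot5+6<42=\dim B_3.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:tensor}
Let $C=B^{\otimes m}$, and let $Q\in C_2$ be the sum of the copies of $q$ in the $m$ factors. Then
\begin{enumerate}
\item $(C/LC)_{3m}\neq0$ for every $L\in C_1$, and
\item $(C/QC)_n=0$ for every $n>2m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), write $L=L_1+\cdots+L_m$ with $L_i$ in the $i$-th factor. Then $C/LC$ surjects onto $\bigotimes_iB/L_iB$, which is nonzero in degree $3m$ by Lemma~\ref{lem:B}.

For (2), decompose $B$ into cyclic graded modules over the polynomial ring in $q$. Each summand is one-dimensional in degrees $i,i+2,\ldots,j$ for some $i\leq j$ and zero elsewhere. Call $(i+j)/2$ its \emph{midpoint}. Here $j\leq3$, and $i\neq3$ because $qB_1=B_3$. As $j-i$ is even, every midpoint is at most $2$.

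Each summand is an irreducible representation of $\mathfrak{sl}_2$ in which $q$ is the raising operator, and the weight of a homogeneous element is its degree minus the midpoint. By the Clebsch--Gordan formula, a tensor product of summands with midpoints $\mu_1,\ldots,\mu_m$ decomposes under $Q$ into cyclic graded modules with midpoint $\mu_1+\cdots+\mu_m\leq2m$. Each of these is generated in degree at most $2m$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
With $C$ and $Q$ as in Lemma~\ref{lem:tensor}, and a new variable $z$ of degree one, put
\[
R=C[z]/(zC_1),\qquad f=Q+z^2.
\]
The algebra $R$ is standard graded of dimension one, and $R_n=C_n\oplus kz^n$ for $n\geq1$.

The quotient $R/(z)=C$ vanishes in degrees above $3m$, so $r(R)\leq3m$. For any $L\in R_1$, the quotient $R/(L)$ surjects onto the quotient of $C$ by a linear form, which is nonzero in degree $3m$ by Lemma~\ref{lem:tensor}(1). Hence $r(R)=3m$.

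For $n\geq3$ we have $fR_{n-2}=QC_{n-2}\oplus kz^n$. By Lemma~\ref{lem:tensor}(2), the algebra $R/(f)$ vanishes in degrees above $2m$. Now $S=R[u]/(u^2-f)$ is standard graded of dimension one, it is free of rank two over $R$, and $S/(u)=R/(f)$. Criterion \eqref{eq:criterion} with the linear form $u$ gives $r(S)\leq2m$.
\end{proof}

\end{document}
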